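\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bt}{\bm\tau}
\newcommand{\be}{\bm\epsilon}
\allowdisplaybreaks

\title{The $\epsilon$-Capacity of Random Access Channels\\ With Identical Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Random Access Channel (RAC) of Yavas, Kostina, and Effros, an unknown number of transmitters share one codebook, and the receiver decodes at a time that depends on how many are active. Their code is first-order optimal if one input distribution, used by all transmitters, achieves every sum capacity. This paper removes that condition and determines the first-order limits of finite-alphabet RACs at all error probabilities. Optimal codes let the message select one of several input distributions, and the optimal error probability is the probability that these selections clash. As a result, the strong converse can fail, although the channel is memoryless. For two transmitters, the $\epsilon$-capacity is a step function: it equals a single-letter maximum over $\lceil1/\epsilon\rceil$ input distributions. On a collision channel it has infinitely many jumps. For any number of transmitters, the strong converse holds if and only if identical inputs achieve the sum capacity. Finally, common randomness strictly enlarges the first-order region of some RACs.
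\end{abstract}

\section{Introduction}
A network that serves many devices cannot afford to design a codebook for each of them. Polyanskiy \cite{polyanskiy} therefore proposed that all transmitters on a Multiple Access Channel (MAC) use the same encoder and that the receiver recover only the list of messages. Yavas, Kostina, and Effros \cite{yke} extended this model to an unknown number $k$ of active transmitters. They draw codewords i.i.d.\ from a distribution $P$ and achieve a sum rate $I_k(P)-O(1/\sqrt n)$ at a fixed error probability, where $I_k(P)$ is the mutual information between the output and $k$ independent inputs drawn from $P$.

For the adder channel, $I_k(P)$ can be made equal to the sum capacity. For many other channels it cannot. On a collision channel, two transmitters with different codebooks take turns and use every slot, while two transmitters with the same i.i.d.\ input distribution waste half of the slots. The classical MAC converse permits different codebooks, so it leaves a gap in the leading term.

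One might expect to close this gap by proving a strong converse for identical encoders, with $\max_PI_k(P)$ as the capacity. No such theorem is true. The messages are independent and random, so the transmitters can use them to break symmetry. If half of the codewords occupy the even slots and half occupy the odd slots, then two transmitters take turns with probability $1/2$. We determine exactly how much such constructions can gain and show that no other code gains more.

\subsection{Our Contributions and Related Works}
We call the input distribution selected by a message its \emph{role}; a role may vary with time. Theorem~\ref{thm:region} shows that codes built from finitely many roles achieve every achievable combination of decoding times and error probabilities. It requires only finite alphabets, the two structural assumptions of \cite{yke}, and a channel that is not useless to a lone transmitter. Its consequences are as follows.
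\begin{itemize}
\item With two active transmitters, the $\epsilon$-capacity is the largest average pairwise mutual information of $\lceil1/\epsilon\rceil$ input distributions (Theorem~\ref{thm:steps}).
\item For every $k$, there are single-letter necessary and sufficient conditions for the strong converse to hold at all $\epsilon$, and for it to hold at small $\epsilon$ (Corollary~\ref{cor:strong}). A rank condition implies the latter (Theorem~\ref{thm:regular}).
\item The question of whether common randomness is needed, left open in \cite{yke}, has two answers. It is not needed for the bound proved there (Section~\ref{sec:single}), but it is needed to reach the limits of some RACs (Example~\ref{ex:cr}).
\end{itemize}
All of these limits are first order, with the maximal number of transmitters fixed. For $k\ge3$, the general answer is an optimization over roles rather than a closed form.

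For the discrete memoryless MAC with separate encoders, the strong converse is due to Dueck \cite{dueck} and Ahlswede \cite{ahlswede}. Kosut \cite{kosut} bounds the second-order term, and Yavas and Tan \cite{yavastan} determine it for a broad class of two-user channels. Tan \cite{tan} treats the sum-rate face of the Gaussian MAC. These converses may discard most of each codebook, separately for each transmitter. That step erases the constraint that the codebooks are the same. Our converse instead partitions the single codebook and keeps every part.

Error-dependent capacities are familiar when the channel itself is uncertain. Han and Yagi \cite{hanyagi} find them for mixed MACs. Ahlswede and Wolfowitz \cite{aw} study them for compound channels under average error, where codes also mix input distributions. Ravi and Koch \cite{ravi} find a failure of the strong converse under the per-user error criterion with a growing number of users. In our setting the failure occurs for a known channel, a known number of transmitters, and the joint error criterion.

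Roles resemble the protocol sequences of Massey and Mathys \cite{massey}, which are assigned to users in advance. Random choices that separate anonymous users are studied by Hajek \cite{hajek}, K\"orner and Marton \cite{km}, and Zhang, Combes, and Yang \cite{zhang}. Our proofs use the pinning lemma \cite{montanari,rt}, information-spectrum bounds in the style of Han \cite{han}, and the theorems of Tur\'an \cite{turan}, de~Caen \cite{decaen}, and Zykov \cite{zykov}. The averaging step in Theorem~\ref{thm:steps} is that of the Plotkin bound \cite{plotkin}.

\subsection{Paper Organization}
Section~\ref{sec:setup} defines the model. Section~\ref{sec:main} states the results and gives examples. Section~\ref{sec:code} constructs the code, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:discussion} discusses the results, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

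\section{Problem Setup}\label{sec:setup}
Let $[L]=\{1,\dots,L\}$ and $(L)_k=L(L-1)\cdots(L-k+1)$. For $S\subseteq[k]$, write $x_S=(x_i\colon i\in S)$ and $S^c=[k]\setminus S$. Logarithms are base 2, $h$ is the binary entropy function, and vector inequalities hold coordinatewise.

\subsection{Assumptions on the Channel}
A RAC is a family of memoryless MACs $W_k(y|x_{[k]})$, $k=0,\dots,K$, with $K<\infty$. The input alphabet $\cX$ and the output alphabet $\cY$ are finite, and $0\in\cX$ denotes silence. As in \cite{yke}, each $W_k$ is \emph{permutation-invariant} in its inputs, and the family is \emph{reducible}:
\begin{equation}
W_s(y|x_{[s]})=W_k(y|x_{[s]},0^{k-s}),\quad s<k.
\end{equation}
We also assume that a lone transmitter can affect the output:
\begin{equation}
W_1(\cdot|x^*)\ne W_0\quad\text{for some }x^*\in\cX.\label{eq:nontrivial}
\end{equation}
The friendliness and interference assumptions of \cite{yke} are not needed.

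\subsection{Code Definition}
\begin{definition}[{\cite[Def.~1]{yke}}]
For $n_0<\dots<n_K$, an $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code consists of a finite-valued random variable $U$ known to all parties, one encoder $\mathsf f(U,\cdot)\colon[M]\to\cX^{n_K}$, and decoders $\mathsf g_k(U,\cdot)\colon\cY^{n_k}\to[M]^k\cup\{\mathsf e\}$. Suppose that $k$ transmitters apply $\mathsf f$ to independent uniform messages. Then, with probability at least $1-\epsilon_k$, every $\mathsf g_t$ with $t<k$ outputs $\mathsf e$, and $\mathsf g_k$ outputs the $k$ messages in some order. The code is \emph{deterministic} if $U$ is constant.
\end{definition}

Feedback serves only to stop transmission once a decoder outputs a list. We measure time in units of $\log M$ channel uses.

\begin{definition}
Let $0<\tau_1\le\dots\le\tau_K$ and $\be\in[0,1]^K$. The pair $(\bt,\be)$ is \emph{achievable} if there is a sequence of codes with $M\to\infty$ such that
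\begin{enumerate}
\item $n_0/\log M\to0$, and the error probability for $k=0$ vanishes;
\item for each $k\in[K]$, $n_k/\log M\to\tau_k$, and the limit superior of the error probability is at most $\epsilon_k$.
\end{enumerate}
The set of achievable pairs is $\cA$, and the set achievable by deterministic codes is $\cA_{\det}$. The $\epsilon$-\emph{capacity} for $k$ transmitters is the sum rate
\begin{equation}
C_k(\epsilon)=\sup\{k/\tau_k\colon(\bt,\be)\in\cA,\ \epsilon_k=\epsilon\}.
\end{equation}
\end{definition}

Closures are taken within the set of pairs just described. By a diagonal argument, $\cA$ and $\cA_{\det}$ are closed. Our converse uses only $\mathsf g_k$ to bound $\epsilon_k$, so $C_k(\epsilon)$ is also the $\epsilon$-capacity of the MAC $W_k$ with identical encoders and known $k$.

\subsection{Roles and Schedules}
Let $X_i\sim P_i$ be independent inputs to $W_k$, with output $Y$. For nonempty $S\subseteq[k]$, put
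\begin{equation}
J_S(P_1,\dots,P_k)=I(X_S;Y|X_{S^c}).
\end{equation}
We abbreviate $J=J_{[k]}$ and $I_k(P)=J(P,\dots,P)$.

\begin{definition}
A \emph{schedule} $\sigma$ consists of a finite set $[L]$ of roles, a distribution $\pi$ on $[L]$, and input distributions $P_{a,t}$ for $a\in[L]$ and $t\ge0$. As functions of $t$, these are piecewise constant with finitely many pieces. A tuple $\bm a\in[L]^k$ is \emph{decodable by time} $\tau$ if
\begin{equation}
\int_0^{\tau}J_S(P_{a_1,t},\dots,P_{a_k,t})\,dt\ge|S|\label{eq:decodable}
\end{equation}
for all nonempty $S\subseteq[k]$. The \emph{clash probability} $p_k(\sigma,\tau)$ is the probability that $k$ roles drawn i.i.d.\ from $\pi$ are not decodable by time $\tau$. We write $\bm p(\sigma,\bt)=(p_k(\sigma,\tau_k))_{k\in[K]}$.
\end{definition}

Decodability does not depend on the order of the roles. The next lemma, proved in Appendix~\ref{app:steps}, collects two standard properties. Part (b) is a variant of \cite[Lemma~2]{yke}.

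\begin{lemma}\label{lem:basic}
Fix distributions $P_1,\dots,P_L$ on $\cX$.

(a) If $A_1,\dots,A_k$ are i.i.d.\ on $[L]$ and $\bar P=\bbE P_{A_1}$, then $\bbE J(P_{A_1},\dots,P_{A_k})\le I_k(\bar P)$.

(b) If $B_1,\dots,B_k$ are drawn uniformly from $[L]$ without replacement, then
\begin{equation}
\bbE J_S(P_{B_1},\dots,P_{B_k})\ge\tfrac{|S|}{k}\,\bbE J(P_{B_1},\dots,P_{B_k}).
\end{equation}
\end{lemma}

\section{Main Results}\label{sec:main}
\subsection{The First-Order Region}
Let $\cR$ be the set of pairs $(\bt,\be)$ such that $\be\ge\bm p(\sigma,\bt)$ for some schedule $\sigma$. Let $\cR_{\rm cr}$ be the set of pairs such that $\be\ge\sum_u\lambda_u\bm p(\sigma_u,\bt)$ for some finite family of schedules $\sigma_u$ and some probability vector $\lambda$.

\begin{theorem}\label{thm:region}
For every RAC satisfying the assumptions of Section~\ref{sec:setup},
\begin{equation}
\cA_{\det}=\operatorname{cl}\cR,\qquad\cA=\operatorname{cl}\cR_{\rm cr}.
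\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:code} and~\ref{sec:converse}. It also shows that the number of roles needed for a given accuracy is bounded independently of the blocklength. When all error probabilities vanish, one role suffices.

\begin{corollary}\label{cor:zero}
The set of $\bt$ with $(\bt,\bm0)\in\cA$ is the closure of the set of $\bt$ for which some piecewise constant $t\mapsto P_t$ satisfies
\begin{equation}
\int_0^{\tau_k}I_k(P_t)\,dt\ge k\quad\text{for all }k\in[K].\label{eq:zero}
\end{equation}
The same holds for $\cA_{\det}$.
\end{corollary}

\subsection{Single-Letter Results}
For $L\ge k\ge2$, define
\begin{align}
\Gamma_k(L)&=\max_{P_1,\dots,P_L}\binom Lk^{-1}\!\!\sum_{b_1<\dots<b_k}\!\!J(P_{b_1},\dots,P_{b_k}),\label{eq:gamma}\\
\Gamma_k(\infty)&=\max_PI_k(P).
\end{align}
The sequence $\Gamma_k(L)$ is nonincreasing and is bounded below by $\Gamma_k(\infty)$, which is positive by \eqref{eq:nontrivial}. Its first term $\Gamma_k(k)$ is the sum capacity with separate encoders.

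\begin{theorem}\label{thm:steps}
For $0\le\epsilon<1$ and $L\ge k\ge2$,
\begin{align}
C_k(\epsilon)&\ge\Gamma_k(L)&&\text{if }\epsilon\ge1-(L)_k/L^k,\label{eq:lower}\\
C_k(\epsilon)&\le\Gamma_k(L)&&\text{if }\epsilon<\tbinom{L-1}{k-1}^{-1}.\label{eq:upper}
\end{align}
Moreover,
\begin{equation}
\Gamma_k(\infty)\le C_k(\epsilon)\le\Gamma_k(\infty)/(1-\epsilon).\label{eq:fano}
\end{equation}
For two transmitters, \eqref{eq:lower} and \eqref{eq:upper} meet:
\begin{equation}
C_2(\epsilon)=\Gamma_2(\lceil1/\epsilon\rceil),\quad0<\epsilon<1.\label{eq:two}
\end{equation}
\end{theorem}

Theorem~\ref{thm:steps} and Corollary~\ref{cor:zero} are proved in Appendix~\ref{app:steps}. The next corollary is immediate from \eqref{eq:lower}--\eqref{eq:fano}.

\begin{corollary}\label{cor:strong}
For every $k\ge2$, $C_k(0)=\Gamma_k(\infty)$, and $C_k(\epsilon)=\Gamma_k(k)$ for $1-k!/k^k\le\epsilon<1$. Furthermore:

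(a) $C_k$ is constant on $[0,1)$ if and only if $\Gamma_k(k)=\Gamma_k(\infty)$.

(b) $C_k$ is constant on some interval $[0,\epsilon^*)$ with $\epsilon^*>0$ if and only if $\Gamma_k(L)=\Gamma_k(\infty)$ for some finite $L$.
\end{corollary}

Let $W_k(P_1,\dots,P_k)$ denote the output distribution for independent inputs, extended multilinearly to real vectors. The following result, proved in Appendix~\ref{app:regular}, shows that roles give no gain at small $\epsilon$ if they are visible at the output.

\begin{theorem}\label{thm:regular}
Suppose that every maximizer $P$ of $I_k$ has two properties:
\begin{enumerate}
\item $W_k(P,\dots,P)$ is positive at every output that $W_k$ can produce;
\item the map $\xi\mapsto W_k(\xi,P,\dots,P)$ is injective on the vectors with $\sum_x\xi(x)=0$.
\end{enumerate}
Then $\Gamma_k(L)=\Gamma_k(\infty)$ for all large $L$. Hence $C_k(\epsilon)=\Gamma_k(\infty)$ for all sufficiently small $\epsilon$.
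\end{theorem}

\subsection{Comparison With Existing Results}
The sum rate in \cite[Th.~1]{yke} tends to $I_k(P)\le\Gamma_k(\infty)$. The converses for separate encoders give the upper bound $\Gamma_k(k)$. These agree for the adder-erasure RAC of \cite{yke}, by the Shepp--Olkin theorem \cite{so}. When they differ, Corollary~\ref{cor:strong} shows that neither is the correct first-order term for all $\epsilon$. The first is correct at $\epsilon=0$, and the second is correct for large $\epsilon$.

\subsection{Example RACs}
\begin{example}\label{ex:collision}\normalfont
Consider a collision channel with $\cX=\{0\}\cup[q]$ and $\cY=[q]$, where $q\ge2$. If exactly one input is nonzero, the output equals that input. Otherwise the output is uniform on $[q]$. Since $H(Y)\le\log q$,
\begin{equation}
J(P_1,\dots,P_k)\le\bbP[\text{exactly one }X_i\ne0]\log q,\label{eq:coll}
\end{equation}
with equality when each $P_i$ is constant on $[q]$. The right side is multilinear in the probabilities $P_i(0)$. In \eqref{eq:gamma} we may therefore take each role to be always active or always silent. With $m$ active roles, this gives
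\begin{equation}
\Gamma_k(L)=\max_m\frac{m\binom{L-m}{k-1}}{\binom Lk}\log q.\label{eq:collgamma}
\end{equation}
Also, $\Gamma_k(\infty)=(1-1/k)^{k-1}\log q$, the throughput of slotted ALOHA. For two transmitters, \eqref{eq:two} becomes
\begin{equation}
C_2(\epsilon)=\frac j{2j-1}\log q,\qquad j=\left\lceil\frac1{2\epsilon}\right\rceil.
\end{equation}
The throughput is $1$ for $\epsilon\ge1/2$, $2/3$ for $1/4\le\epsilon<1/2$, $3/5$ for $1/6\le\epsilon<1/4$, and so on down to $1/2$.

For general $k$ and $L=km$, the fraction in \eqref{eq:collgamma} equals $\prod_{i=0}^{k-2}(1-\frac{m-1}{L-1-i})$, and every factor exceeds $1-1/k$. Thus $C_k(\epsilon)>C_k(0)$ for every $\epsilon>0$. At the other end, Appendix~\ref{app:collision} shows that
\begin{equation}
C_k(\epsilon)=\log q\quad\Longleftrightarrow\quad\epsilon\ge1-k!/k^k.\label{eq:top}
\end{equation}

Now let idle slots and collisions produce two distinct extra output symbols. Each $\Gamma_k(L)$, including $\Gamma_k(\infty)$, increases by at most $\log3$ and does not decrease. For fixed $\epsilon>0$, we still have $C_k(\epsilon)>C_k(0)$ once $q$ is large.

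For fixed $q$, however, Theorem~\ref{thm:regular} applies. A maximizer has $0<P(0)<1$ and is constant on $[q]$, so all outputs have positive probability. If $W_k(\xi,P,\dots,P)=0$, then the idle output forces $\xi(0)=0$, and each output $x\in[q]$ then forces $\xi(x)=0$. Hence $C_k$ is constant near $\epsilon=0$.
\end{example}

\begin{example}\label{ex:cr}\normalfont
This example shows that $\cA\ne\cA_{\det}$ in general. Let $K=2$, $\cY=\mathbb Z_8$, and $\cX=\{0,\mathsf a_0,\dots,\mathsf a_3,\mathsf b_0,\dots,\mathsf b_7\}$. The unordered input pair $\{\mathsf a_i,0\}$ produces an output uniform on $\{2i,2i+1\}$. The pair $\{\mathsf b_i,\mathsf b_j\}$ produces $i+j$ modulo 8. Every other pair produces a uniform output. Reducibility defines $W_1$ and $W_0$.

Take $\bt=(0.6,0.7)$. One role, uniform on the $\mathsf a$ symbols, achieves $\be=(0,1)$. One role, uniform on the $\mathsf b$ symbols, achieves $\be=(1,0)$. Hence $(\bt,(\frac12,\frac12))\in\cA$.

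Let $\alpha(P)$ be the mass that $P$ gives to the $\mathsf a$ symbols. Since $H(Y)\le3$,
\begin{equation}
I_1(P)\le2\alpha(P),\qquad J(P,P')\le3-\alpha(P).
\end{equation}
Consider any $\tau_1'\le\tau_2'<5/6$. A role that is decodable alone by time $\tau_1'$ satisfies $\int_0^{\tau_1'}\alpha\,dt\ge1/2$. Any pair containing it has $\int_0^{\tau_2'}J\,dt\le3\tau_2'-1/2<2$ and is not decodable. Therefore every schedule satisfies $p_2\ge1-p_1^2$. By Theorem~\ref{thm:region}, a deterministic code with these decoding times and $\epsilon_1=1/2$ must have $\epsilon_2\ge3/4$.
\end{example}

\section{The RAC Code and Its Performance}\label{sec:code}
Fix a schedule $\sigma$, a vector $\bt$, and $\delta>0$. Put $N=\log M$ and $\gamma=\delta N/4$. The decoding times are
\begin{equation}
n_0=\lceil\sqrt N\rceil,\qquad n_k=n_0+m_k,
\end{equation}
where $m_k=\lceil(1+\delta)\tau_kN\rceil+k$.

\subsection{Code Design}
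\noindent{\bf Encoder Design:} Codewords are drawn independently. Each consists of a prefix of length $n_0$ and an independent body of length $m_K$.

Each prefix symbol is independently $x^*$ with probability $\rho$ and $0$ otherwise. When $k$ transmitters send distinct messages, the prefix outputs are i.i.d.\ with distribution
\begin{equation}
W_0+k\rho\,(W_1(\cdot|x^*)-W_0)+O(\rho^2).\label{eq:prefix}
\end{equation}
By \eqref{eq:nontrivial}, we can fix $\rho>0$ so that these $K+1$ distributions are distinct.

To draw a body, first draw a role $a\sim\pi$. Then draw the symbols independently, the $j$th from $P_{a,t_j}$, where $t_j=j/((1+\delta)N)$. Let $\nu$ be the resulting mixture distribution.

\noindent{\bf Decoder Design:} The estimate $\hat k$ is the index of the distribution in \eqref{eq:prefix} nearest to the empirical distribution of the prefix outputs. The decoder outputs $\mathsf e$ before time $n_{\hat k}$. If $\hat k=0$, it outputs the empty list.

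If $\hat k=k\ge1$, it uses the first $m_k$ body outputs $\mathbf y$. For bodies $\mathbf x_{[k]}$ truncated to this length, define
\begin{equation}
\imath_S(\mathbf x_{[k]};\mathbf y)=\log\frac{W_k^{m_k}(\mathbf y|\mathbf x_{[k]})}{Q_S(\mathbf y|\mathbf x_{S^c})}.
\end{equation}
Here $Q_S$ is the average of the numerator over $\mathbf x_S$ drawn i.i.d.\ from $\nu$, and $\imath_S=-\infty$ if the numerator is zero. A set of $k$ distinct messages \emph{passes} if its codewords satisfy $\imath_S>|S|N+\gamma$ for all nonempty $S$. This does not depend on the order of the messages. The decoder outputs the passing set if it is unique, and an arbitrary list otherwise.

\subsection{Proof of Achievability in Theorem~\ref{thm:region}}\label{sec:ach}
By the law of large numbers, $\hat k$ is correct with probability tending to one. This settles $k=0$. For $k\ge1$, two messages coincide with probability at most $k^2/M$, so we condition on distinct messages.

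\emph{A wrong set passes.} Such a set replaces the messages in some nonempty $S$ by others, in at most $M^{|S|}$ ways. The new bodies $\bar{\mathbf X}_S$ are independent of $(\mathbf X_{S^c},\mathbf Y)$. By the definition of $Q_S$, we have $\bbE\,2^{\imath_S(\bar{\mathbf X}_S,\mathbf X_{S^c};\mathbf Y)}\le1$. Markov's inequality and the union bound give probability at most $2^k2^{-\gamma}$.

\emph{The true set fails.} Condition on a tuple $\bm a$ of roles that is decodable by time $\tau_k$. Let $Q_S^{\bm a}(\mathbf y|\mathbf x_{S^c})$ be the conditional output distribution given these roles. Let $\imath_S^{\bm a}$ be $\imath_S$ with $Q_S^{\bm a}$ in place of $Q_S$. Then $\imath_S^{\bm a}$ is a sum of independent terms with uniformly bounded variances. By \eqref{eq:decodable}, its mean is at least $(1+\delta)|S|N-O(1)$. Chebyshev's inequality gives
\begin{equation}
\bbP[\imath_S^{\bm a}\le|S|N+2\gamma\mid\bm a]\to0.
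\end{equation}
Further, $\imath_S-\imath_S^{\bm a}=\log(Q_S^{\bm a}/Q_S)$. This is at most $-\gamma$ with conditional probability at most $2^{-\gamma}$, because $Q_S$ is a probability distribution. Averaging over roles, the true set fails with probability at most $p_k(\sigma,\tau_k)+o(1)$.

\emph{Choice of one codebook.} For a fixed codebook, let $F_k$ be the probability that the true set fails. Let $G_k$ be the probability that $\hat k\ne k$ or that a wrong set passes. The error probability is at most $F_k+G_k+k^2/M$.

Since $\bbE G_k\to0$, we have $G_k\to0$ in probability. The test applied to the true set involves only its own codewords. Thus $F_k$ is a $U$-statistic of $M$ i.i.d.\ codewords, with a kernel of order $k$ taking values in $[0,1]$. Its variance is at most $k/M$ \cite{hoeffding}.

Consequently, one codebook has error probability at most $p_k(\sigma,\tau_k)+o(1)$ for all $k$ at once. Letting $\delta\to0$ gives $\operatorname{cl}\cR\subseteq\cA_{\det}$. The decoding times do not depend on $\sigma$, so $U$ can select among such codes. This gives $\operatorname{cl}\cR_{\rm cr}\subseteq\cA$.\hfill$\blacksquare$

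\section{The Converse}\label{sec:converse}
The converse recovers a schedule from an arbitrary code.

\begin{theorem}\label{thm:converse}
Fix $c>0$ and $0<\delta<1/4$. There are $L_0$ and $M_0$, depending only on $c$, $\delta$, and the RAC, with the following property. For every deterministic $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code with $M\ge M_0$ and $n_K\le c\log M$, some schedule $\sigma$ with at most $L_0$ roles satisfies
\begin{equation}
p_k\!\left(\sigma,\frac{n_k}{(1-3\delta)\log M}\right)\le\epsilon_k+\delta,\quad k\in[K].\label{eq:converse}
\end{equation}
\end{theorem}

To obtain the converse part of Theorem~\ref{thm:region}, apply \eqref{eq:converse} with $c=\tau_K+1$, let $M\to\infty$, and then let $\delta\to0$. With common randomness, first apply it for each value of $U$ and average. The times in \eqref{eq:converse} do not depend on that value.

\subsection{Partitioning the Codebook}
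The following is the pinning lemma \cite{montanari,rt}. We include its short proof.

\begin{lemma}\label{lem:pin}
Let $X^n$ be a random vector in $\cX^n$, and let $r\ge1$ be an integer. There is a set of at most $r$ coordinates whose joint value $A$ satisfies
\begin{equation}
\frac1{n^2}\sum_{s,t=1}^n\bbE\,\Delta_{s,t}(A)\le\sqrt{\frac{2\log|\cX|}r},\label{eq:pin}
\end{equation}
where $\Delta_{s,t}(a)=\|P_{X_sX_t|A=a}-P_{X_s|A=a}P_{X_t|A=a}\|_1$.
\end{lemma}
\begin{IEEEproof}
For any indices $s,t_1,\dots,t_r$, the chain rule gives
\begin{equation}
\sum_{m=1}^rI(X_s;X_{t_m}|X_{t_1},\dots,X_{t_{m-1}})\le\log|\cX|.
\end{equation}
Average over independent uniform indices. For some $m$ and some fixed $t_1,\dots,t_{m-1}$, the $m$th term has average at most $(\log|\cX|)/r$ over $s$ and $t_m$. Take $A=(X_{t_1},\dots,X_{t_{m-1}})$, and apply the inequalities of Pinsker and Jensen.
\end{IEEEproof}

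\subsection{Proof of Theorem~\ref{thm:converse}}
Put $N=\log M$ and $n=n_K$. Choose $\beta\in(0,1)$ with $c\log\frac1{1-\beta}\le\delta$. Let $w$ be the smallest positive transition probability of the RAC, and put
\begin{equation}
G=\max\{\log(|\cY|/\beta),\ \log(1/w)\}.
\end{equation}
Choose $r$ so that the right side of \eqref{eq:pin}, denoted $\eta$, satisfies $KG^2c^2\eta\le\delta^3/2$. Put $L_0=|\cX|^r$.

\emph{The schedule.} Apply Lemma~\ref{lem:pin} to the codeword of a uniform message. Define the role of a message to be the value of $A$ on its codeword. Let $\pi(a)$ be the fraction of messages with role $a$, and discard roles with $\pi(a)=0$.

Let $\hat P_{a,j}$ be the distribution of the $j$th symbol given role $a$. The schedule uses $\hat P_{a,j}$ on the $j$th time interval of length $1/((1-3\delta)N)$, for $j\in[n]$, and is arbitrary afterward.

\emph{A tuple that is not decodable.} Fix $k$. The roles of the $k$ transmitted messages are i.i.d.\ with distribution $\pi$. Given that they equal $\bm a$, the messages remain independent, and message $i$ is uniform on a set of size $M\pi(a_i)$. Suppose that $\bm a$ is not decodable by the time in \eqref{eq:converse}. Then for some nonempty $S=S(\bm a)$,
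\begin{equation}
\sum_{j=1}^{n_k}J_S(\hat P_{a_1,j},\dots,\hat P_{a_k,j})<(1-3\delta)|S|N.\label{eq:violated}
\end{equation}
Let $V_j(y|x_{S^c})$ be the output distribution of $W_k$ when the inputs in $S$ are drawn independently from the $\hat P_{a_i,j}$. Set $Q_j=(1-\beta)V_j+\beta/|\cY|$, and define
\begin{equation}
Z=\sum_{j=1}^{n_k}Z_j,\qquad Z_j=\log\frac{W_k(Y_j|X_{[k],j})}{Q_j(Y_j|X_{S^c,j})}.
\end{equation}
Here $X_{[k],j}$ denotes the $k$ inputs at time $j$. Almost surely, $|Z_j|\le G$. Put $\theta=(1-\delta)|S|N$. We bound the probability of correct decoding separately on $\{Z>\theta\}$ and on $\{Z\le\theta\}$.

\emph{The event $Z>\theta$.} Since $Q_j\ge(1-\beta)V_j$, \eqref{eq:violated} and the choice of $\beta$ give
\begin{equation}
\bbE[Z|\bm a]\le(1-2\delta)|S|N\le\theta-\delta N.
\end{equation}
For $s\ne t$, the channel is memoryless, so $\operatorname{Cov}(Z_s,Z_t|\bm a)$ is the covariance of a function of $X_{[k],s}$ and a function of $X_{[k],t}$. Both functions are bounded by $G$.

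The transmitters are independent given $\bm a$. Hence the joint distribution of $(X_{[k],s},X_{[k],t})$ is within $\ell_1$ distance $\sum_i\Delta_{s,t}(a_i)$ of the product of its marginals. Therefore
\begin{equation}
\operatorname{Var}[Z|\bm a]\le G^2\Big(n+\sum_{i=1}^k\sum_{s,t}\Delta_{s,t}(a_i)\Big).
\end{equation}
Apply Chebyshev's inequality, multiply by $\prod_i\pi(a_i)$, and sum over the tuples that are not decodable. By \eqref{eq:pin}, the total is at most
\begin{equation}
\frac{G^2(n+kn^2\eta)}{\delta^2N^2}\le\frac{G^2c}{\delta^2N}+\frac\delta2.\label{eq:cheb}
\end{equation}

\emph{The event $Z\le\theta$.} On this event, the channel likelihood is at most $2^\theta\prod_jQ_j(y_j|x_{S^c,j})$. This bound does not involve the messages in $S$. For a fixed output and fixed messages in $S^c$, at most $k!$ choices of the messages in $S$ agree with the decoder's list. Summing over outputs and messages gives
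\begin{equation}
\bbP[\text{correct},\,Z\le\theta\mid\bm a]\le\frac{k!\,2^\theta}{\prod_{i\in S}M\pi(a_i)}.
\end{equation}
Multiply by $\prod_i\pi(a_i)$ and sum over at most $L_0^k$ tuples. The total is at most
\begin{equation}
k!\,L_0^k\,2^{-\delta N}.\label{eq:count}
\end{equation}

For $M\ge M_0$, the sum of \eqref{eq:cheb} and \eqref{eq:count} is at most $\delta$ for every $k\in[K]$. The decodable tuples contribute at most $1-p_k$ to the probability of correct decoding. Thus $1-\epsilon_k\le1-p_k+\delta$, which is \eqref{eq:converse}.\hfill$\blacksquare$

\section{Discussion of the Main Results}\label{sec:discussion}
\subsection{When a Single Code Suffices}\label{sec:single}
The last step of Section~\ref{sec:ach} also applies to the code of \cite{yke}. The proof of \cite[Th.~1]{yke} bounds the ensemble error probability by two contributions. One is the probability that the transmitted codewords fail a threshold test. The other, covering all remaining errors, is $O(1/\sqrt{n_k})$.

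As a function of the codebook, the first contribution is a $U$-statistic. It lies within $M^{-1/4}$ of its mean with probability tending to one. By Markov's inequality, the second exceeds $2^{k+2}$ times its mean with probability at most $2^{-k-2}$. The error for $k=0$ does not depend on the codebook. Some codebook therefore meets all of these bounds at once.

The enlarged constant affects only the $O(1)$ term of that theorem, so the theorem holds for deterministic codes. Example~\ref{ex:cr} shows that this conclusion does not extend to the whole first-order region.

\subsection{Per-User Probability of Error}
Consider the MAC $W_k$ with identical encoders and a decoder that outputs $k$ messages, as in \cite{polyanskiy}. A per-user error probability $e$ implies a joint error probability of at most $ke+k^2/M$. Under the hypotheses of Theorem~\ref{thm:regular}, the per-user $e$-capacity therefore equals $\Gamma_k(\infty)$ for small $e$. For larger $e$, decoding only some of the messages may help, and Theorem~\ref{thm:region} does not cover that possibility.

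\section{Conclusion}\label{sec:conclusion}
With identical encoders, the error probability can affect the leading term of the achievable rate. Every code is matched at first order by one in which messages select roles, and its optimal error probability is that of a clash. For two transmitters, it suffices to choose uniformly among $\lceil1/\epsilon\rceil$ roles.

Two questions remain open.
\begin{itemize}
\item \emph{Three or more transmitters:} The ranges of $\epsilon$ in \eqref{eq:lower} and \eqref{eq:upper} do not meet. A closed form would require solving an extremal problem for the hypergraphs of decodable tuples.
\item \emph{Second-order terms:} We do not determine the dispersion in the range where several roles are needed. It would be natural to combine the partition above with the finer one in \cite{yavastan}.
\end{itemize}

\appendices
\section{Proofs of Lemma~\ref{lem:basic}, Corollary~\ref{cor:zero}, and Theorem~\ref{thm:steps}}\label{app:steps}
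\begin{IEEEproof}[Proof of Lemma~\ref{lem:basic}]
With the other arguments fixed, $H(Y)$ is concave in $P_i$ and $H(Y|X_{[k]})$ is linear in $P_i$. Applying Jensen's inequality to one argument at a time proves (a).

For (b), let $X_i\sim P_{B_i}$ be independent given $B=B_{[k]}$, and put $g_i=I(X_i;Y|X_{i+1},\dots,X_k,B)$. By symmetry and the chain rule, $\bbE J_S=g_1+\dots+g_{|S|}$. Also,
\begin{equation}
g_{i+1}=I(X_i;Y|X_{i+2},\dots,X_k,B)\le g_i.
\end{equation}
The equality is by symmetry. The inequality holds because the inputs are independent given $B$. Hence the average of the first $|S|$ terms is at least the average of all $k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:zero}]
Lemma~\ref{lem:basic}(b), with all distributions equal, shows that \eqref{eq:zero} implies \eqref{eq:decodable} for a single role. This proves achievability.

Conversely, take $(\bt,\be)\in\cR_{\rm cr}$. Let $\bar P_{u,t}$ be the mean input distribution of $\sigma_u$ at time $t$. Average \eqref{eq:decodable} with $S=[k]$ over the roles, and use $J\ge0$ for tuples that are not decodable. Lemma~\ref{lem:basic}(a) gives
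\begin{equation}
\sum_u\lambda_u\int_0^{\tau_k}I_k(\bar P_{u,t})\,dt\ge k(1-\epsilon_k).\label{eq:mean}
\end{equation}
Cut $[0,\tau_K]$ at every $\tau_k$ and at every breakpoint of the schedules. Subdivide each piece in the proportions $\lambda_u$, and use $\bar P_{u,t}$ on part $u$. This realizes the left side of \eqref{eq:mean} with one role. Stretching time by $1/(1-\max_k\epsilon_k)$ gives \eqref{eq:zero}. Now apply this to a sequence in $\cR_{\rm cr}$ that tends to $(\bt,\bm0)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:steps}]
For the lower bounds, take all decoding times equal, and set $\epsilon_j=1$ for $j\ne k$. A single role gives the lower bound in \eqref{eq:fano}. The upper bound follows from \eqref{eq:mean} by taking closures.

For \eqref{eq:lower}, let $P_1,\dots,P_L$ attain \eqref{eq:gamma}, and put $\tau=k/\Gamma_k(L)$. Use $L$ equiprobable roles. Divide $[0,\tau]$ into $L!$ equal intervals, indexed by the permutations $\phi$ of $[L]$. On interval $\phi$, role $a$ uses $P_{\phi(a)}$.

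Any $k$ distinct roles see each ordered selection of $k$ of the distributions for the same length of time. By Lemma~\ref{lem:basic}(b), they are decodable by time $\tau$. The clash probability is therefore at most $1-(L)_k/L^k$.

For \eqref{eq:upper}, we use de~Caen's theorem \cite{decaen}; for $k=2$, the asymptotic form that we need is Tur\'an's theorem \cite{turan}. Suppose that a family of $k$-subsets of a $v$-element set has a member inside every $L$-subset. The theorem states that the family has at least
\begin{equation}
\frac{v-L+1}{v-k+1}\cdot\frac{\binom vk}{\binom{L-1}{k-1}}
\end{equation}
members.

Let a schedule satisfy $p_k(\sigma,\tau)<\binom{L-1}{k-1}^{-1}$. Assign roles to $v$ points in proportions tending to $\pi$ as $v\to\infty$. The fraction of $k$-subsets whose roles are not decodable tends to $p_k(\sigma,\tau)$. For large $v$, some $L$-subset contains none of them.

We obtain $L$ roles, possibly with repetitions, any $k$ of which are decodable. Average \eqref{eq:decodable} with $S=[k]$ over these $\binom Lk$ choices. At each time the averaged integrand is at most $\Gamma_k(L)$, so $\tau\Gamma_k(L)\ge k$.

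Any point of $\cR_{\rm cr}$ with $\epsilon_k<\binom{L-1}{k-1}^{-1}$ involves at least one such schedule. Since this condition is open, Theorem~\ref{thm:region} gives \eqref{eq:upper}. For $k=2$, both \eqref{eq:lower} and \eqref{eq:upper} apply when $1/L\le\epsilon<1/(L-1)$, which proves \eqref{eq:two}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:regular}}\label{app:regular}
Let $P_1,\dots,P_L$ attain $\Gamma_k(L)$. Put $\bar P=\frac1L\sum_aP_a$, $\xi_a=P_a-\bar P$, and $v=\frac1L\sum_a\|\xi_a\|^2$, where the norm is Euclidean. Lemma~\ref{lem:basic}(a) gives
\begin{equation}
I_k(\bar P)\ge\frac{(L)_k}{L^k}\Gamma_k(L)\ge\frac{(L)_k}{L^k}\Gamma_k(\infty).
\end{equation}
Hence $\bar P$ approaches the compact set of maximizers as $L\to\infty$. By the two hypotheses, there is $\kappa>0$ such that, for all large $L$, $\bar Q=W_k(\bar P,\dots,\bar P)$ is at least $\kappa$ on all possible outputs, and
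\begin{equation}
\|W_k(\xi_a,\bar P,\dots,\bar P)\|\ge\kappa\|\xi_a\|\quad\text{for all }a.\label{eq:kappa}
\end{equation}

Draw $B_1,\dots,B_k$ uniformly without replacement, and write $P_B=(P_{B_1},\dots,P_{B_k})$. Let $\Lambda(P_B)$ be the mean of $D(W_k(\cdot|X_{[k]})\|\bar Q)$ for independent inputs with these distributions. The form $\Lambda$ is multilinear with bounded coefficients, $\Lambda(\bar P,\dots,\bar P)=I_k(\bar P)$, and
\begin{equation}
\Gamma_k(L)=\bbE\Lambda(P_B)-\bbE D(W_k(P_B)\|\bar Q).\label{eq:golden}
\end{equation}
Below, the constants $c_i$ do not depend on $L$.

Expand $\Lambda(P_B)$ and $W_k(P_B)$ into terms indexed by $T\subseteq[k]$, with $\xi_{B_i}$ in the positions $i\in T$ and $\bar P$ elsewhere. Since $\sum_a\xi_a=0$, for $j\notin T'$ we have
\begin{equation}
\bbE[\xi_{B_j}\mid B_{T'}]=-\frac1{L-|T'|}\sum_{i\in T'}\xi_{B_i}.\label{eq:without}
\end{equation}

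In $\Lambda(P_B)$, the terms with $|T|=1$ have mean zero. For $|T|\ge2$, apply \eqref{eq:without} with $j\in T$ and $T'=T\setminus\{j\}$. Each resulting term contains some $\xi_{B_i}$ twice and has a factor $O(1/L)$. Since $\|\xi_a\|\le2$,
\begin{equation}
\bbE\Lambda(P_B)\le I_k(\bar P)+c_1v/L.\label{eq:gain}
\end{equation}

In $W_k(P_B)$, the empty set contributes $\bar Q$, and $T=\{1\}$ contributes $W_k(\xi_{B_1},\bar P,\dots,\bar P)$. For any other $T$, apply \eqref{eq:without} with $j\in T\setminus\{1\}$ and $T'=(T\cup\{1\})\setminus\{j\}$. The conditional mean of that term given $B_1$ has root-mean-square norm $O(\sqrt v/L)$. For large $L$, Pinsker's inequality, Jensen's inequality, and \eqref{eq:kappa} now give
\begin{align}
\bbE D(W_k(P_B)\|\bar Q)&\ge\tfrac12\bbE\big\|\bbE[W_k(P_B)|B_1]-\bar Q\big\|^2\notag\\
&\ge\tfrac12(\kappa-c_2/L)^2v.\label{eq:loss}
\end{align}
For large $L$, \eqref{eq:loss} is at least $c_1v/L$. Then \eqref{eq:golden} and \eqref{eq:gain} give $\Gamma_k(L)\le I_k(\bar P)\le\Gamma_k(\infty)$.\hfill$\blacksquare$

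\section{Proof of \eqref{eq:top}}\label{app:collision}
For the first channel of Example~\ref{ex:collision}, $\Gamma_k(k)=\log q$. Corollary~\ref{cor:strong} gives one direction of \eqref{eq:top}. For the other, put $\mu=(1-\delta)/k-h(\delta)/\log q$, and choose $0<\delta<1/2$ so small that
\begin{equation}
(k+1)\mu-\tbinom{k+1}2\delta>1.\label{eq:choice}
\end{equation}
Fix a schedule and a time $\tau\le k/((1-\delta)\log q)$. Let $\alpha_a(t)=1-P_{a,t}(0)$, and let $\langle\cdot\rangle$ denote the average over $[0,\tau]$.

Consider a tuple $\bm a$ that is decodable by time $\tau$. Let $s(t)$ be the probability that exactly one of its inputs is nonzero. By \eqref{eq:decodable} and \eqref{eq:coll}, $\langle s\rangle\ge1-\delta$. At every time and for $i\ne j$,
\begin{equation}
\alpha_{a_i}\alpha_{a_j}\le1-s,\qquad\min\{\alpha_{a_i},1-\alpha_{a_i}\}\le1-s.
\end{equation}
Thus $\langle\alpha_{a_i}\alpha_{a_j}\rangle\le\delta$ and, by concavity, $\langle h(\alpha_{a_i})\rangle\le h(\delta)$. Also, $J_{\{i\}}\le H(X_i)\le h(\alpha_{a_i})+\alpha_{a_i}\log q$. Condition \eqref{eq:decodable} with $S=\{i\}$ therefore gives $\langle\alpha_{a_i}\rangle\ge\mu$.

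Call two roles $a,b$ \emph{compatible} if $\langle\alpha_a\rangle\ge\mu$, $\langle\alpha_b\rangle\ge\mu$, and $\langle\alpha_a\alpha_b\rangle\le\delta$. The roles in a decodable tuple are pairwise compatible. No $k+1$ roles, repetitions allowed, are pairwise compatible. Indeed, Bonferroni's inequality $\sum_i\alpha_i-\sum_{i<j}\alpha_i\alpha_j\le1$ would contradict \eqref{eq:choice}.

Assign roles to $v$ vertices in proportions tending to $\pi$, and join vertices with compatible roles. Zykov's theorem \cite{zykov} states that a graph on $v$ vertices with no clique of size $k+1$ has at most $(v/k)^k$ cliques of size $k$. Letting $v\to\infty$ gives $p_k(\sigma,\tau)\ge1-k!/k^k$. By Theorem~\ref{thm:region}, $C_k(\epsilon)\le(1-\delta)\log q$ whenever $\epsilon<1-k!/k^k$.\hfill$\blacksquare$

\end{document}
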